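\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal{M}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\bf Approximate Versions of Hadwiger's Conjecture\\ with Constant Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hadwiger's Conjecture, that $K_h$-minor-free graphs are properly $(h-1)$-colourable, is now known to be false, even fractionally. It becomes true if monochromatic components may have size depending on $h$. We show that, up to an arbitrarily small error, their size need not depend on $h$. For every $\eps>0$ there is an integer $c$, polynomial in $1/\eps$, such that for all $h$, every vertex-weighted $K_h$-minor-free graph is $(h-1)$-colourable with monochromatic components of at most $c$ vertices, after deleting at most an $\eps$-fraction of the weight. The number of colours is optimal. In particular, constant clustering reduces the factor $2$ in the fractional colouring theorem of Reed and Seymour (1998) to $1+\eps$. We also colour every vertex, using $(1+\eps)h$ colours and clustering depending only on $\eps$, provided the graph has at most $\exp(h^{1/1000})$ vertices.
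\end{abstract}

\section{Introduction}

\subsection{Hadwiger's Conjecture}

A \emph{$k$-colouring} of a graph gives each vertex one of at most $k$ colours, and is \emph{proper} if the ends of every edge get different colours. A \emph{$K_h$-model} in a graph $G$ consists of $h$ disjoint, pairwise adjacent, connected sets of vertices, called \emph{branch sets}. If there is no such model, then $G$ is \emph{$K_h$-minor-free}. In 1943, Hadwiger~\cite{Had} conjectured that every such graph has a proper $(h-1)$-colouring.

The status of this conjecture changed in 2026. Norin and Steiner~\cite{NS} proved that $O(h)$ colours suffice, and Postle and Wood~\cite{PW} obtained the bound $30(h-1)$. The conjecture itself was disproved by OpenAI~\cite{OAI}. This leaves the question of how close to proper a colouring with about $h$ colours can be.

\subsection{Clustering Independent of the Excluded Minor}

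A colouring has \emph{clustering} $c$ if every connected subgraph whose vertices have a single colour has at most $c$ vertices. Proper colourings are those with clustering $1$. Dujmovi\'c, Esperet, Morin and Wood~\cite{DEMW} proved that $K_h$-minor-free graphs are $(h-1)$-colourable with clustering $f(h)$, where $f$ comes from the Graph Minor Structure Theorem. Earlier, van den Heuvel and Wood~\cite{vdHW} obtained $2h-2$ colours with clustering $\lceil (h-2)/2\rceil$.

Clustering that grows this quickly places little restriction on small graphs. For example, the counterexamples in~\cite{OAI} have independence number at most two, and hence $O(h)$ vertices, so one monochromatic component could hold a constant fraction of such a graph. Our first result has Hadwiger's number of colours, and clustering that does not involve $h$. A \emph{weighting} of $G$ is a function $w\colon V(G)\to[0,\infty)$, and $w(X):=\sum_{v\in X}w(v)$.

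\begin{thm}\label{main}
For every $\eps\in(0,\frac12)$ there is an integer $c=O(\eps^{-3}\log^2(1/\eps))$ with the following property. For every $h\ge2$, every $K_h$-minor-free graph $G$ and every weighting $w$ of $G$, there is a set $W\subseteq V(G)$ with $w(W)\le\eps\,w(V(G))$ such that $G-W$ is $(h-1)$-colourable with clustering $c$.
\end{thm}

The proof is elementary and uses no structure theorem.

\subsection{Fractional Colouring}

A set of vertices is \emph{$c$-clustered} if each component of the subgraph it induces has at most $c$ vertices. A graph is \emph{fractionally $k$-colourable with clustering $c$} if its $c$-clustered sets can be given non-negative coefficients, with sum at most $k$, so that the sets containing any one vertex have coefficients summing to at least $1$. For $c=1$, the least such $k$ is the \emph{fractional chromatic number} $\chi_f$.

Reed and Seymour~\cite{RS} proved that $\chi_f(G)\le2(h-1)$ for every $K_h$-minor-free graph $G$. By~\cite{OAI}, the factor $2$ cannot be replaced by $1$. Norin, Scott and Wood~\cite{NSW} obtained the factor $1+\eps$ with clustering depending on both $\eps$ and $h$. We remove the dependence on $h$.

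\begin{cor}\label{frac}
For every $\eps>0$ there is an integer $c$ such that for every $h\ge2$, every $K_h$-minor-free graph is fractionally $(1+\eps)(h-1)$-colourable with clustering $c$.
\end{cor}

Indeed, for any weighting, the heaviest colour class in Theorem~\ref{main} carries at least a $(1-\eps)/(h-1)$ fraction of the weight. Corollary~\ref{frac} follows by linear programming duality, after rescaling $\eps$.

\subsection{Colouring Every Vertex}

Our second main result colours the deleted vertices as well.

\begin{thm}\label{integral}
For every $\eps>0$ there is an integer $c$ such that for every $h\ge2$, every $K_h$-minor-free graph with at most $\exp(h^{1/1000})$ vertices is $(1+\eps)h$-colourable with clustering $c$.
\end{thm}

Thus, with the same clustering, every $n$-vertex $K_h$-minor-free graph can be coloured with $(1+\eps)h+(\log n)^{O(1)}$ colours. The exponent $1/1000$ has not been optimised. For comparison, Delcourt and Postle~\cite{DP} reduced the linear version of Hadwiger's Conjecture to graphs with $O(h\log^4h)$ vertices.

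We conjecture that Theorem~\ref{integral} holds with no bound on the number of vertices, but we do not prove this. Theorem~\ref{main} and Corollary~\ref{frac} have no such restriction.

\subsection{Lower Bounds}

The following weighted form of the standard example is known (see~\cite{NSW}). It shows that $h-1$ cannot be lowered in Theorem~\ref{main} when $\eps<1/(h-1)$, and that Corollary~\ref{frac} is optimal up to the factor $1+\eps$. Both statements remain true if the clustering may depend on $h$.

\begin{prop}\label{lower}
For all integers $h\ge2$ and $c,r\ge1$, there is a weighted $K_h$-minor-free graph of total weight $h-1$ in which every $c$-clustered set has weight at most $1+c/r$.
\end{prop}

\begin{proof}
Take the complete $r$-ary rooted tree with levels $0,\dots,h-2$, and join each vertex to all its descendants. This graph has treewidth $h-2$, so it is $K_h$-minor-free. Give each vertex on level $i$ weight $r^{-i}$. In a $c$-clustered set $S$, the vertices with no proper ancestor in $S$ have total weight at most $1$. Each of them has fewer than $c$ proper descendants in $S$, and these are lighter by a factor of at least $r$.
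\end{proof}

For $r\ge2$ these graphs have exponentially many vertices. We do not know a matching lower bound within the range of Theorem~\ref{integral}.

\subsection{Proof Outline}

We follow the scheme of Reed and Seymour~\cite{RS}. The graph is gradually partitioned into connected parts, so that the parts adjacent to any component of the remainder are pairwise adjacent. Each step either creates a part or enlarges one. A new part must touch all the parts adjacent to its component. This may take $h-2$ paths, which is the source of the clustering in~\cite{vdHW}. Enlarging a part, without enlarging its monochromatic components, costs the vertex through which the new piece is attached.

The new idea is a stopping rule. Start at a heaviest vertex and add shortest paths to the adjacent parts, one at a time. If a path ends at a vertex that is light compared with the ends collected so far, then discard that vertex and attach everything to the part just reached. Otherwise the total weight of the ends grows by a constant factor. Since we began at a heaviest vertex, this happens a bounded number of times, however large $h$ is. Section~\ref{sec:sprigs} proves Theorem~\ref{main} in this way.

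The weights may be changed after every step. This lets us make the deleted set $W$ small under many weightings at once, which we call tests. In Section~\ref{sec:tests} we choose tests so that a set that is small under all of them has fractional chromatic number much less than $h$. In Section~\ref{sec:leftover} we remove independent sets from $W$ so that its weight under every test decreases. The fractional chromatic number then drops again, and the numbers of colours used in successive rounds form a geometric series. Section~\ref{sec:proof} combines these steps.

\subsection{Notation}

Graphs are finite and simple, and logarithms are natural unless a base is shown. For $X\subseteq V(G)$, the set of vertices outside $X$ with a neighbour in $X$ is $N(X)$. The number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$.

\section{Partitions into Sprigs}\label{sec:sprigs}

\subsection{Sprigs}

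Let $C$ be a connected graph. An \emph{$L$-sprig} in $C$ is a sequence $Q_0,\dots,Q_j$ of at most $L$ disjoint paths, where $Q_0$ is a single vertex and, for $i\ge1$, the $a$-th vertex of $Q_i$ is at distance exactly $a$ in $C$ from $Q_0\cup\dots\cup Q_{i-1}$. We identify a sprig with its vertex set, which is connected.

To \emph{$M$-prune} a sprig, divide each of its paths into consecutive blocks of $M$ vertices followed by a remainder of fewer than $M$ vertices, and delete any one vertex from each block.

\begin{lem}\label{prune}
After $M$-pruning an $L$-sprig, the remaining set is $2ML^2$-clustered.
\end{lem}

\begin{proof}
By the distance condition, each $Q_i$ is induced, and only its first vertex has neighbours on earlier paths. Moreover, the neighbours on $Q_i$ of any vertex of $C$ lie among three consecutive vertices.

Pruning cuts the paths into segments with fewer than $2M$ vertices. In a component with more than one segment, every segment contains the first vertex of its path or a neighbour of the first vertex of a later path. A first vertex is adjacent to at most two segments of each earlier path. Hence there are at most $L+2\binom L2=L^2$ such segments.
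\end{proof}

For $\eta\in(0,1)$, define $L(\eta):=\lceil\log(1/\eta)/\log(1+\eta)\rceil+3$.

\begin{lem}\label{step}
Let $C$ be a connected graph with a weighting $w$, let $N_1,\dots,N_k$ be non-empty subsets of $V(C)$, and let $\eta\in(0,1)$. Then $C$ has an $L(\eta)$-sprig $X$ such that either
\begin{enumerate}[\rm(a)]
\item $X$ meets each of $N_1,\dots,N_k$; or
\item $X\cap N_i=\{u\}$ for some $i$ and $u$, and $w(u)\le\eta\,w(T)$ for some $T\subseteq X$ with $|T|\le L(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be a vertex of maximum weight, and put $X_0:=T_0:=\{v\}$. For $j=1,2,\dots$ proceed as follows. If $X_{j-1}$ meets every $N_i$, stop with (a). Otherwise choose $N_i$ disjoint from $X_{j-1}$ and a shortest path from $X_{j-1}$ to $N_i$. Let $Q_j$ be this path without its initial vertex, and let $u_j$ be its last vertex. Then $X_j:=X_{j-1}\cup V(Q_j)$ is a sprig and $X_j\cap N_i=\{u_j\}$. If $w(u_j)\le\eta\,w(T_{j-1})$, stop with (b). Otherwise put $T_j:=T_{j-1}\cup\{u_j\}$.

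Whenever $T_j$ is defined, $w(T_j)\ge(1+\eta)w(T_{j-1})$, and therefore
\[
w(v)\ge w(u_j)>\eta\,w(T_{j-1})\ge\eta(1+\eta)^{j-1}w(v).
\]
Thus $(1+\eta)^{j-1}<1/\eta$. If $j$ is the last index for which $T_j$ is defined, then the final sprig has at most $j+2\le L(\eta)$ paths, and $|T_j|=j+1$.
\end{proof}

\subsection{The Partitioning Process}\label{process}

Let $G$ be $K_h$-minor-free and fix $\eta\in(0,1)$. We maintain a family of disjoint connected sets of vertices, called \emph{parts}, each with a colour in $\{1,\dots,h-1\}$. Let $G'$ be the subgraph induced by the vertices in no part. We require that:
\begin{enumerate}[(i)]
\item for each component $C$ of $G'$, the parts adjacent to $C$ are pairwise adjacent; and
\item adjacent parts have different colours.
\end{enumerate}
We also maintain a set $Z$ of \emph{discarded} vertices and a set $T^*$ of \emph{credited} vertices. Initially there are no parts and $Z=T^*=\varnothing$.

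While $G'$ is non-empty, choose a component $C$ of $G'$. Let $P_1,\dots,P_k$ be the parts adjacent to $C$, and let $N_i:=N(P_i)\cap V(C)$. By (i), these parts and $C$ form a $K_{k+1}$-model, so $k\le h-2$. Choose any weighting of $C$ and apply Lemma~\ref{step}.
\begin{itemize}
\item In case (a), make $X$ a new part, with a colour not used on $P_1,\dots,P_k$.
\item In case (b), add $X$ to $P_i$, add $u$ to $Z$, and add $T$ to $T^*$.
\end{itemize}
Every old part adjacent to $X$, or to a component of $C-X$, is among $P_1,\dots,P_k$. No other component of $G'$ is adjacent to $X$. Hence (i) and (ii) are preserved in both cases.

When the process ends, $V(G)$ is partitioned into the sprigs chosen along the way.

\begin{lem}\label{output}
Run this process with any choice of weightings, and then $M$-prune every sprig in any way. Let $W$ consist of $Z$ and the pruned vertices. Then $G-W$ is $(h-1)$-colourable with clustering $2ML(\eta)^2$.
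\end{lem}

\begin{proof}
Give each vertex the colour of its part. By (ii), the ends of a monochromatic edge lie in one part. Suppose they lie in different sprigs. When the later sprig $X$ was added to this part $P_i$, the end in $X$ belonged to $N_i$, so it was discarded. Thus each monochromatic component of $G-Z$ lies in one sprig, and Lemma~\ref{prune} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Run the process with $\eta:=\eps/2$, using $w$ at every step. The sets $T$ from different steps are disjoint, so $w(Z)\le\eta\,w(T^*)\le\eta\,w(V(G))$. Let $M:=\lceil2/\eps\rceil$, and prune by deleting a lightest vertex of each block. The pruned vertices have weight at most $w(V(G))/M$. The result follows from Lemma~\ref{output}.
\end{proof}

\section{Tests}\label{sec:tests}

Throughout Sections~\ref{sec:tests}--\ref{sec:proof}, the integer $h$ is sufficiently large, $\tau:=h^{1/1000}$, and $G$ is a $K_h$-minor-free graph with at most $e^\tau$ vertices. The symbols $\kappa,\kappa_0,\kappa_1,\kappa_2$ denote absolute constants, each at least $1$. Besides Chernoff's inequality, we use the following five results.

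\begin{enumerate}[(K1)]
\item (Reed and Seymour~\cite{RS}.) For $s\ge2$, every $K_s$-minor-free graph has $\chi_f\le2(s-1)$.
\item (Kostochka~\cite{Kos}, Thomason~\cite{Tho}.) Every $K_h$-minor-free graph has a vertex ordering in which each vertex has at most $d:=\kappa h\sqrt{\log h}$ later neighbours.
\item (Norin and Postle~\cite{NP}.) A $K_h$-minor-free bipartite graph with sides $A$ and $B$ has at most $\kappa h\sqrt{|A||B|\log h}+(h-2)(|A|+|B|)$ edges.
\item (Thomas and Wollan~\cite{TW}.) In a $10k$-connected graph, any $k$ or fewer disjoint pairs of vertices can be joined by disjoint paths.
\item (Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}.) Let $H$ be a $k$-connected $n$-vertex graph with $k\ge\kappa\log n$, and let $R$ contain each vertex independently with probability $\frac12$. Then $H[R]$ has connectivity at least $k/\kappa$ with probability tending to $1$ as $n\to\infty$.
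\end{enumerate}

A \emph{test} is a weighting $\mu$ with total weight at most $1$ and with $\mu(v)\le\tau/h$ for every vertex $v$. A \emph{scale} is a power of two $g$ with $2\le g\le2\log h$.

\subsection{Highly Connected Graphs}

The next proof assembles a large clique minor from smaller ones indexed by pairs, as in the work of Norin, Postle and Song~\cite{NPS}.

\begin{lem}\label{hub}
There is a constant $\kappa_0$ with the following property. Let $g$ be a scale, and let $H$ be a $\kappa_0gh$-connected $K_h$-minor-free graph with at most $e^\tau$ vertices. Then there is a family of fewer than $g^2$ tests on $H$ such that $\chi_f(H[W])\le32\lceil h/g\rceil$ whenever $W$ has weight at most $g^{-2}$ under each of them.
\end{lem}

\begin{proof}
Let $b:=\lceil h/g\rceil$ and $p:=\binom g2$. For as long as possible, choose a set $W_i\subseteq V(H)$ with $\chi_f(H[W_i])>32b$ and $\nu_j(W_i)\le g^{-2}$ for all $j<i$. By duality, there is a weighting $\nu_i$ supported on $W_i$, of total weight $1$, under which every independent set has weight at most $1/(32b)$. In particular, $\nu_i$ is a test. If this procedure stops before producing $p$ tests, we are done. Suppose it produces $\nu_1,\dots,\nu_p$.

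The sets $U_i:=W_i\setminus(W_{i+1}\cup\dots\cup W_p)$ are pairwise disjoint, and $\nu_i(U_i)\ge1-p/g^2\ge\frac12$. Let $\kappa_0$ be a large enough integer. By (K5) and Chernoff's inequality, there is a set $R\subseteq V(H)$ such that:
\begin{itemize}
\item $H[R]$ is $20gh$-connected;
\item every vertex of $H$ has at least $4gh$ neighbours in $R$; and
\item $\nu_i(U_i\setminus R)\ge\frac18$ for each $i$.
\end{itemize}
Then $\chi_f(H[U_i\setminus R])\ge4b$. By (K1), each $H[U_i\setminus R]$ contains a $K_{2b}$-model.

Take $gb$ labels, divided into $g$ groups of size $b$. Assign one of the $p$ models to each pair of groups, and label its branch sets bijectively with the labels in these two groups. Each label now appears on $g-1$ branch sets, which we order arbitrarily. For every two consecutive branch sets with the same label, choose a neighbour in $R$ of each. There are at most $g^2b\le2gh$ such pairs, so all the chosen neighbours can be distinct. By (K4), the pairs of neighbours can be joined by disjoint paths in $H[R]$.

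These paths merge the branch sets with each label into one connected set. Any two labels appear together in some model. Thus $H$ has a $K_{gb}$-model, which is impossible since $gb\ge h$.
\end{proof}

\subsection{General Graphs}

The following lemma is essentially due to Norin and Postle~\cite{NP}.

\begin{lem}\label{piece}
For every integer $k\ge1$, every non-empty graph $J$ has a non-empty set $X$ of vertices with $|N(X)|\le3k$, such that either $|X|\le3k$ or $J[X]$ is a spanning subgraph of a $k$-connected minor of $J$.
\end{lem}

\begin{proof}
Choose a minimal non-empty set $X$ for which $Y:=N(X)$ has size at most $3k$. Assume $|X|>3k$. Suppose that the set $X'$ of neighbours in $X$ of some $Y'\subseteq Y$ is smaller than $Y'$. Then $N(X\setminus X')\subseteq(Y\setminus Y')\cup X'$, contradicting minimality. So by Hall's Theorem, $Y$ can be matched into $X$. Contract this matching in $J[X\cup Y]$ to obtain a graph $H$ with vertex set $X$.

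Suppose $X$ is partitioned into $A,S,B$, where $|S|<k$, and $A$ and $B$ are non-empty and non-adjacent in $H$. Let $z<k$ vertices of $Y$ be matched into $S$. By symmetry, at most $(3k-z)/2$ are matched into $A$. In $J$, each vertex of $N(A)$ is in $S$ or is matched into $A\cup S$. Hence $|N(A)|\le|S|+z+(3k-z)/2<3k$, contradicting minimality. Thus $H$ is $k$-connected.
\end{proof}

\begin{lem}\label{short}
There are sets $N_0(v)\subseteq N(v)$ of size at most $2h$, for $v\in V(G)$, such that each vertex $u$ belongs to $N(v)\setminus N_0(v)$ for at most $h\log^2h$ vertices $v$.
\end{lem}

\begin{proof}
We assign each ordered pair $(v,u)$ of adjacent vertices to one of its two coordinates, and put $u$ in $N_0(v)$ if the pair is assigned to $v$. A vertex may receive $2h$ pairs as first coordinate and $\lfloor h\log^2h\rfloor$ pairs as second coordinate. By Hall's Theorem, it suffices to show that for all $A,B\subseteq V(G)$, at most $2h|A|+\lfloor h\log^2h\rfloor|B|$ adjacent pairs lie in $A\times B$.

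By (K2), at most $2d|B|$ of these have $v\in B$. By (K3) and the inequality of arithmetic and geometric means, at most $2h|A|+(\kappa^2h\log h+h)|B|$ have $v\in A\setminus B$. This suffices for large $h$.
\end{proof}

Fix these sets $N_0(v)$. Also fix an ordering as in (K2), and let $N^+(v)$ be the set of later neighbours of $v$.

\begin{lem}\label{tests}
There is a family $\MM$ of at most $e^{2\tau}$ tests on $G$ with the following property. If $g$ is a scale and $\mu(W)\le g^{-2}$ for every $\mu\in\MM$, then:
\begin{enumerate}[\rm(a)]
\item $\chi_f(G[W])\le\kappa_1h/g$; and
\item $|N^+(v)\cap W|\le d/g^2$ and $|N_0(v)\cap W|\le2h/g^2$ for every vertex $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\mathbf 1_S$ for the indicator function of $S$. To ensure (b), put $\mathbf 1_{N^+(v)}/d$ and $\mathbf 1_{N_0(v)}/(2h)$ in $\MM$ for each $v$.

For each scale $g$, let $k:=\kappa_0gh$. Repeatedly apply Lemma~\ref{piece} and delete the set found. This partitions $V(G)$ into sets $X_1,\dots,X_r$ such that $Y_i:=N(X_i)\cap(X_{i+1}\cup\dots\cup X_r)$ has size at most $3k$. Put each $\mathbf 1_{Y_i}/(3k)$ in $\MM$. If $|X_i|\le3k$, also add $\mathbf 1_{X_i}/(3k)$. Otherwise, add the tests from Lemma~\ref{hub} for the $k$-connected minor with vertex set $X_i$, extended by zero. In total, $|\MM|=O(e^\tau\log^3h)$, which is at most $e^{2\tau}$.

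Now let $W$ satisfy the hypothesis at scale $g$. Then $|W\cap Y_i|\le3\kappa_0h/g$ and
\[
\chi_f(G[W\cap X_i])\le\max\{3\kappa_0h/g,\;32\lceil h/g\rceil\}.
\]
View a fractional $\ell$-colouring as an assignment of subsets of $[0,\ell]$ of measure $1$ to the vertices, with adjacent vertices receiving disjoint sets. Colour $W\cap X_r,\dots,W\cap X_1$ in this order. When colouring $W\cap X_i$, avoid all sets assigned to $W\cap Y_i$. This succeeds when $\ell$ is the sum of the two bounds above, which proves (a).
\end{proof}

Fix $\MM$. Call a set $W\subseteq V(G)$ \emph{$g$-small} if $\mu(W)\le g^{-2}$ for every $\mu\in\MM$.

\section{Colouring Small Sets}\label{sec:leftover}

This section shows that a $g$-small set is properly $O(h/g)$-colourable. Lemma~\ref{tests} supplies heavy independent sets. To reduce all tests at once, we need heavy independent sets that have small weight under every test. We build them from independent random choices in many small pieces.

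\subsection{Cutting into Small Pieces}

The following proof uses the method of Plotkin, Rao and Smith~\cite{PRS} for growing branch sets in an expander.

\begin{lem}\label{fragment}
Let $J$ be a subgraph of $G$ with maximum degree at most $\Delta:=h\tau^2$. Then $V(J)$ can be partitioned into sets of size at most $h\tau^{200}$, so that at most $(h/\tau^2)|V(J)|$ edges of $J$ join different sets.
\end{lem}

\begin{proof}
Let $\phi:=h/(2\tau^3)$. Starting with $V(J)$, split a current set $X$ into $S$ and $X\setminus S$ whenever $|S|\le|X|/2$ and $e(S,X\setminus S)<\phi|S|$. Each vertex is on the smaller side at most $\log_2|V(J)|\le2\tau$ times, so at most $(h/\tau^2)|V(J)|$ edges are cut.

It remains to rule out a subgraph $H$ of $J$ with $n>h\tau^{200}$ vertices in which every set $S$ with $|S|\le n/2$ has at least $\phi|S|$ edges leaving it. Suppose $H$ exists. Its minimum degree is at least $\phi$. We find a minor of $H$ that is too dense for (K2).

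\emph{Choosing the edges of the minor.}
Let $\rho:=\tau^{-40}$. By Chernoff's inequality, there is a set $Q\subseteq V(H)$ with $\rho n/2\le|Q|\le2\rho n$, such that every vertex has between $\rho\phi/2$ and $2\rho\Delta$ neighbours in $Q$. Let $m:=\lceil|Q|/\tau^{50}\rceil$, and give the vertices of $Q$ independent uniformly random labels in $\{1,\dots,m\}$. Call an edge of $H[Q]$ \emph{unique} if its ends have different labels and no other edge of $H[Q]$ has the same pair of labels. A given edge fails to be unique with probability at most
\[
\frac1m+\frac{4\rho\Delta}m+\frac{2|Q|\rho\Delta}{m^2}\le\frac12,
\]
since $|Q|\le m\tau^{50}$ and $m\ge\rho h\tau^{150}/2$. Fix a labelling with at least $|Q|\rho\phi/8$ unique edges.

\emph{Connecting vertices with the same label.}
We maintain a partition $(U,B,A)$ of $V(H)$ with $e(B,A)\le\phi|B|/2$. Initially $U=Q$ and $B=\varnothing$. For each label in turn, do the following.
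\begin{enumerate}[(1)]
\item While some $S\subseteq A$ has $|S|\le|A|/2$ and $e(S,A\setminus S)<\phi|S|/2$, move $S$ to $B$.
\item For each vertex with this label that has a neighbour in $A$, choose one such neighbour. Join one chosen neighbour to all the others by shortest paths in $H[A]$. Move these paths to $U$.
\end{enumerate}
The paths in (2), with the labelled vertices for which neighbours were chosen, form a connected set. The sets for different labels are disjoint.

After (1), a ball in $H[A]$ with at most $|A|/2$ vertices grows by a factor of at least $1+\phi/(2\Delta)=1+1/(4\tau^5)$ when its radius increases by one. Thus $H[A]$ is connected, and its shortest paths have at most $\tau^7$ vertices. Hence $|U|\le(1+\tau^7)|Q|\le3\rho\tau^7n$ throughout.

If $|B|\le n/10$ before a move in (1), then $|B|\le3n/5$ after it, and so
\[
\tfrac23\phi|B|\le e(B,A\cup U)\le\tfrac12\phi|B|+\Delta|U|.
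\]
This gives $|B|\le12\tau^5|U|\le n/10$. By induction, $|U\cup B|\le40\rho\tau^{12}n$ at the end.

\emph{Counting.}
A vertex of $Q$ omitted from its connected set has all its neighbours in the final set $U\cup B$. So the number of omitted vertices is at most $|U\cup B|\cdot2\rho\Delta/\phi\le160\rho^2\tau^{17}n$. They are incident with at most $320\rho^2hn/\tau^{21}$ edges of $H[Q]$. There are at least $|Q|\rho\phi/8\ge\rho^2hn/(32\tau^3)$ unique edges, so at least half of them have neither end omitted.

Contracting the connected sets gives a minor with at most $m\le2|Q|/\tau^{50}$ vertices and at least $|Q|\rho\phi/16$ edges. Its ratio of edges to vertices is at least $h\tau^7/64>d$, contradicting (K2).
\end{proof}

\subsection{Independent Sets with Small Test Weights}

\begin{lem}\label{thin}
Let $g$ be a scale, let $W$ be $g$-small, and let $w$ be a weighting of $G$. Then there is an independent set $I\subseteq W$ such that $w(I)\ge g\,w(W)/(\kappa_2h)$, and $\mu(I)\le\tau^{-2}$ for every $\mu\in\MM$.
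\end{lem}

\begin{proof}
We may assume that $W$ is non-empty and $w$ is positive on $W$. The \emph{cost} of an edge of $G[W]$ is the weight of its lighter end. By Lemma~\ref{tests}(b), all edges together cost at most $(d/g^2)w(W)$. We first cut most of $W$ into small pieces, so that the edges between pieces cost at most $4(h/g)w(W)$.

Call an edge \emph{steep} if the weights of its ends differ by a factor greater than $\log^5h$. Consider steep edges $vu$, where $v$ is the lighter end. Those with $u\in N_0(v)$ cost at most $(2h/g^2)w(W)$ in total, by Lemma~\ref{tests}(b). By Lemma~\ref{short}, each $u$ is the heavier end of at most $h\log^2h$ others. These others therefore cost at most $(h/\log^3h)w(W)$.

Choose $\theta\in[0,1)$ uniformly at random, and partition $W$ into \emph{bands} according to the value of $\lfloor\theta+\log_\tau w(v)\rfloor$. An edge that is not steep joins two bands with probability $O(\log\log h/\log h)$. Since $d=O(h\sqrt{\log h})$, we can fix $\theta$ so that the non-steep edges between bands cost at most $(h/g^2)w(W)$.

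Weights within a band $X$ differ by a factor less than $\tau$. By (K2), at most $2d|X|/(h\tau^2)$ vertices have degree greater than $h\tau^2$ in $G[X]$. They carry at most a quarter of $w(X)$. Remove them, and apply Lemma~\ref{fragment} to the rest of $G[X]$. The edges cut by that lemma cost at most $(h/\tau)w(X)$.

Doing this in each band gives disjoint \emph{pieces} of size at most $h\tau^{200}$ and total weight at least $\frac34w(W)$. The edges between pieces cost at most $4(h/g)w(W)$, as promised.

By Lemma~\ref{tests}(a), each piece has a fractional colouring by independent sets with coefficients summing to at most $\kappa_1h/g$, in which each vertex is covered exactly once. Split these independent sets into sets of size at most $\tau^{202}$. This raises the sum of the coefficients by at most $h\tau^{200}/\lfloor\tau^{202}\rfloor\le h/g$. Put
\[
p:=\frac{g}{16(\kappa_1+1)h}.
\]
Then each piece has a random independent subset, of size at most $\tau^{202}$, containing each of its vertices with probability exactly $p$. Make these choices independently, and let $I_0$ be their union.

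For every edge with both ends in $I_0$, delete its lighter end, breaking ties arbitrarily. This leaves an independent set $I$. The ends of such an edge lie in different pieces, so
\[
\mathbb E\,w(I)\ge\tfrac34p\,w(W)-p^2\cdot4(h/g)w(W)\ge\tfrac12p\,w(W).
\]
For $\mu\in\MM$, the variable $\mu(I_0)$ has mean at most $p$, and is a sum of independent terms, each at most $\tau^{203}/h=\tau^{-797}$. By Chernoff's inequality, it exceeds $\tau^{-2}$ with probability at most $2^{-\tau^{795}}$. The probability that this happens for some $\mu\in\MM$ is less than $p/4$. Since $w(I)\le w(W)$ always, some outcome has $w(I)\ge\frac14p\,w(W)$ and $\mu(I)\le\tau^{-2}$ for all $\mu\in\MM$.
\end{proof}

\begin{lem}\label{leftover}
For every scale $g$, every $g$-small set $W$ induces a graph that is properly $(12\kappa_2h/g+h/\log h)$-colourable.
\end{lem}

\begin{proof}
We claim that $W$ can be made $2g$-small by deleting at most $6\kappa_2h/g$ independent sets. Let $W$ denote the current set, and call $\mu\in\MM$ \emph{active} if $\mu(W)>(2g)^{-2}$. Put $q:=\lceil2\tau\rceil$ and
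\[
\Psi:=\sum_{\mu\text{ active}}\mu(W)^q.
\]
Initially $\Psi\le(e/g^2)^q$, and $\Psi>(4g^2)^{-q}$ as long as some test is active.

In that case, apply Lemma~\ref{thin} with $w:=\sum_{\mu\text{ active}}\mu(W)^{q-1}\mu$, which satisfies $w(W)=\Psi$. Delete the resulting set $I$. For active $\mu$ we have $\mu(I)/\mu(W)\le4g^2/\tau^2\le1/q$, and hence
\[
\mu(W\setminus I)^q\le\mu(W)^q-\tfrac q2\,\mu(W)^{q-1}\mu(I).
\]
So $\Psi$ is multiplied by at most $\exp(-qg/(2\kappa_2h))$. No test is active after at most $2\kappa_2(h/g)\log(4e)+1\le6\kappa_2h/g$ steps. This proves the claim.

Apply the claim at scales $g,2g,4g,\dots$ until the remaining set is $g'$-small for the largest scale $g'$, which exceeds $\log h$. This uses at most $12\kappa_2h/g$ independent sets. By Lemma~\ref{tests}(b), the remaining set can be coloured greedily with at most $d/\log^2h+1\le h/\log h$ colours.
\end{proof}

\section{Proof of Theorem~\ref{integral}}\label{sec:proof}

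Fix $\eps>0$. Choose a power of two $g\ge2$ with $12\kappa_2/g\le\eps/2$, and let $M:=4g^2$ and $\eta:=1/M$. These numbers depend only on $\eps$. If $h$ is bounded in terms of $\eps$, then so is $|V(G)|$, and one colour suffices. So assume that $h$ is large in terms of $\eps$. In particular, $g$ is a scale.

Run the process of Section~\ref{process} on $G$, choosing the weightings as follows. For the current sets $Z$ and $T^*$, define
\[
\Phi_\mu:=\exp\big(\tau^2(\mu(Z)-2\eta\,\mu(T^*))\big)
\qquad\text{and}\qquad
\Phi:=\sum_{\mu\in\MM}\Phi_\mu .
\]
At each step use the weighting $w:=\sum_{\mu\in\MM}\Phi_\mu\,\mu$.

We claim that $\Phi$ never increases. It is unchanged in case (a) of Lemma~\ref{step}. In case (b), put $x_\mu:=\tau^2\mu(u)$ and $y_\mu:=2\eta\tau^2\mu(T)$. Since $|T|\le L(\eta)$ and $\mu$ is a test, both numbers lie in $[0,\frac13]$. Thus
\[
e^{x_\mu-y_\mu}\le1+(x_\mu-y_\mu)+(x_\mu-y_\mu)^2\le1+\tfrac43x_\mu-\tfrac23y_\mu .
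\]
Multiplying by $\Phi_\mu$ and summing shows that $\Phi$ increases by at most $\frac43\tau^2(w(u)-\eta\,w(T))\le0$. This proves the claim.

Initially $\Phi=|\MM|\le e^{2\tau}$. So at the end, every $\mu\in\MM$ satisfies
\[
\mu(Z)\le2\eta+2/\tau\le\tfrac52\eta .
\]
Now $M$-prune all the sprigs, choosing the vertex deleted from each block uniformly and independently. For $\mu\in\MM$, the weight of the pruned vertices has mean at most $\eta$, and is a sum of independent terms, each at most $\tau/h$. By Chernoff's inequality, it exceeds $\frac32\eta$ with probability $\exp(-\Omega(\eta h/\tau))<e^{-2\tau}$. Fix a pruning for which this happens for no $\mu\in\MM$.

Let $W$ consist of $Z$ and the pruned vertices. Then $\mu(W)\le4\eta=g^{-2}$ for all $\mu\in\MM$, so $W$ is $g$-small. By Lemma~\ref{output}, $G-W$ is $(h-1)$-colourable with clustering $2ML(\eta)^2$. By Lemma~\ref{leftover}, $G[W]$ is properly colourable with at most $\eps h/2+h/\log h\le\eps h$ further colours. \qed

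\section{Algorithms}

The proof of Theorem~\ref{main} is a deterministic algorithm. On a graph with $n$ vertices and $m$ edges, the process has at most $n$ steps, and each step uses $O(L(\eps/2))$ breadth-first searches. The total number of operations is $O(\eps^{-1}\log(1/\eps)\,n(n+m))$, with no dependence on $h$.

The input need not be known to be $K_h$-minor-free. If a component is ever adjacent to $h-1$ parts, then it forms a $K_h$-model with them. So for any weighted graph, the algorithm returns either a $K_h$-model or the colouring in Theorem~\ref{main}. We make no algorithmic claim for Theorem~\ref{integral}, whose proof uses optimal fractional colourings.

\end{document}
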